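# Purity and descent for telescopically localized TR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew proved that $L_{K(1)}\mathrm{TR}$ is truncating on connective $\mathbb Z$-algebras, and that it has a Thomason filtration on smooth algebras over certain valuation rings. We extend the first result to a purity theorem at all heights, determine exactly when $L_{T(n)}\mathrm{TR}$ is truncating, and settle the purity question of Keenan and McCandless. We extend the second to all noetherian rings that are F-finite modulo $p$, with no regularity hypothesis, and to two classes of non-noetherian rings. Examples show that the finiteness hypotheses cannot be dropped.

## 1. Introduction

Fix a prime $p$. Put $\mathrm{TR}^r=\mathrm{THH}^{C_{p^{r-1}}}$ and $\mathrm{TR}=\lim_r\mathrm{TR}^r$. For $n\ge1$ let $T(n)$ be the telescope of a $v_n$-self map of a type $n$ complex, and put $T(0)=\mathbb S[1/p]$. Recall that $L_{T(1)}=L_{K(1)}$.

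### Purity

The best previous results are the following.

* Mathew [M, Theorems 1.1 and 3.1] proved that $L_{K(1)}\mathrm{TR}$ is truncating on connective algebras over a connective $K(1)$-acyclic $E_\infty$-ring. The same holds for $L_{K(1)}\prod_Q\mathrm{TR}$, for any set $Q$.
* Keenan and McCandless [KM, Theorem A] proved that $L_{T(n)}\mathrm{TR}$ vanishes on connective $E_1$-rings that are $T(0)\oplus\dots\oplus T(n)$-acyclic.

The final remark of [KM] asks whether, for $n\ge2$, the functor $L_{T(n)}\mathrm{TR}$ inverts $T(0)\oplus\dots\oplus T(n)$-equivalences of connective rings, as $L_{T(n)}\mathrm{TC}$ does.

Call a map $f$ a *uniform $T(m)$-equivalence* if $\prod_Q f$ is a $T(m)$-equivalence for every set $Q$. A $T(m)$-equivalence is automatically uniform in two cases: if its fibre is a module over a $T(m)$-acyclic ring, and if each homotopy group of its fibre is finitely generated over $\mathbb Z$, $\mathbb Z_{(p)}$ or $\mathbb Z_p$.

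**Theorem A.** *Let $n\geq1$, and let $f:A\to B$ be a map of connective $E_1$-rings that is a uniform $T(n)$-equivalence.*

* *If $n\ge2$, assume that $f$ is also a uniform $T(n-1)$-equivalence.*
* *If $n=1$, assume that, for some $N$, the integer $p^N$ kills both $\operatorname{coker}\pi_0f$ and $(\ker\pi_0f)^N$.*

*Then $\mathrm{TR}(f)$ is a uniform $T(n)$-equivalence.*

This contains both results above, and it does not require either ring to be acyclic. For example, $L_{K(1)}\mathrm{TR}(\mathbb S)\simeq L_{K(1)}\mathrm{TR}(\tau_{\ge0}L_{K(1)}\mathbb S)$. It answers the question of [KM] positively for rings of finite type. Theorem E shows that the answer in general is negative.

**Theorem B.** *For $n\ge1$ and a connective $E_1$-ring $B$, the following are equivalent.*

1. *The map $L_{T(n)}\mathrm{TR}(A)\to L_{T(n)}\mathrm{TR}(\pi_0A)$ is an equivalence for every connective $E_1$-ring $A$ receiving a map from $B$.*
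2. *$B$ is $T(n)$-acyclic and, if $n\ge2$, also $T(n-1)$-acyclic.*

### The Thomason filtration

Put $E=L_{K(1)}\mathrm{TR}$. Let $E^\sharp$ be its $\mathrm{arc}_p$-hypersheafification on derived $p$-complete commutative rings, extended to all commutative rings by $p$-completion. Mathew [M, §7.4] showed that $E^\sharp(R)$ has a natural complete exhaustive filtration with
$$\mathrm{gr}^i=R\Gamma_{\mathrm{arc}_p}(\operatorname{Spec}\hat R,W(\mathcal O)(i))[2i].\tag{1}$$

He proved $E(R)\simeq E^\sharp(R)$ when $R$ is $p$-completely smooth over a $p$-torsion-free perfectoid ring, or over a complete mixed characteristic discrete valuation ring with F-finite residue field. This gives [M, Theorem 1.8]. He left open for which other rings the comparison holds. Kim [Ki] treated the analogue for $\mathrm{TC}$, which, unlike $\mathrm{TR}$, commutes with filtered colimits modulo $p$. I know of no later result on this comparison for $\mathrm{TR}$.

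**Theorem C.** *The map $E(R)\to E^\sharp(R)$ is an equivalence in each of the following cases.*

1. *$R$ is noetherian and $R/p$ is F-finite.*
2. *$R$ is $p$-torsion-free and F-smooth in the sense of [BM], and $R/p$ is F-finite.*
3. *$R$ is a finitely generated $\mathcal O_L$-algebra, or the $p$-completion of one, where $L$ is a perfectoid field of characteristic $0$.*

*In these cases $L_{K(1)}\mathrm{TR}(R)$ therefore has a natural complete exhaustive filtration with graded pieces (1).*

Cases 1 and 3 allow arbitrary singularities. Case 1 uses the following strengthening, for noetherian schemes, of the $h$-descent theorem [M, Theorem 1.2].

**Theorem D.** *Let $R$ be $p$-complete and noetherian with $R/p$ F-finite. Then $E$ is a hypercomplete $h$-sheaf on $R$-schemes of finite type.*

**Theorem E.**

1. *There is a map of connective $E_\infty$-rings $A\to\mathbb S$ that is a $T(m)$-equivalence for every $m\ge0$, such that $\mathrm{TR}(A)\to\mathrm{TR}(\mathbb S)$ is not a $T(n)$-equivalence for any $n\ge1$.*
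2. *The map $E\to E^\sharp$ is not an equivalence on $\mathcal O_C[x^{1/p^\infty}]/(x)$, where $C$ is spherically complete and algebraically closed of mixed characteristic. This ring is F-finite modulo $p$.*
3. *For odd $p$, there is a complete discrete valuation ring on which $E\to E^\sharp$ is not an equivalence.*

Thus neither hypothesis of Theorem C(1) can be omitted.

## 2. Proofs of Theorems A and B

We use four known results.

**(K1)** For a connective $E_1$-ring $A$, integral TR is naturally $\lim_k\Omega \mathrm K(A[t]/t^k,(t))$ [McC, Theorem A]. After $p$-completion, integral TR is a product of copies of $p$-typical TR. So $\Sigma\mathrm{TR}(A)$ is, after $p$-completion, a natural retract of $\lim_k\mathrm K(A[t]/t^k)$.

**(K2)** K-theory preserves arbitrary products of additive $\infty$-categories [CF, Corollary 2.11.1].

**(K3)** For $n\ge1$, the functor $L_{T(n)}\mathrm K$ inverts $T(n-1)\oplus T(n)$-equivalences of $E_1$-rings. This is the purity theorem of [LMMT] and [CMNN].

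**(K4)** Relative K-theory and relative TC agree for maps of connective rings that are surjective on $\pi_0$ with nilpotent kernel [DGM].

The idea of combining (K1) and (K2) is due to [KM]. The difference between connective and nonconnective K-theory is uniformly bounded above, so it is invisible in what follows.

**Lemma 2.1.** *Let $A\to B$ be a $T(1)$-equivalence of connective $E_1$-rings. Suppose that $\pi_0A[1/p]\to\pi_0B[1/p]$ is surjective with nilpotent kernel. Then $\mathrm K(A)\to \mathrm K(B)$ is a $T(1)$-equivalence.*

*Proof.* Put $A'=B\times_{B[1/p]}A[1/p]$. The map $A\to A'$ is a $T(0)\oplus T(1)$-equivalence, so (K3) applies to it. Since $A[1/p]\otimes_{A'}B\simeq B[1/p]$, K-theory preserves the pullback defining $A'$ [LT, Corollary 1.4]. Finally, $\mathrm K(A[1/p])\to \mathrm K(B[1/p])$ is an equivalence modulo $p$ by (K4), since $\mathrm{TC}/p$ vanishes on both rings. ∎

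*Proof of Theorem A.* Let $(A_i)_{i\in I}$ be a family of connective rings. The category $\prod_i\mathrm{Proj}(A_i)$ is the filtered union, over functions $r:I\to\mathbb Z_{>0}$, of the subcategories generated by $(A_i^{\oplus r_i})_i$ under finite sums and retracts. Hence (K2) gives a natural equivalence
$$\prod_i\mathrm K(A_i)\simeq\operatorname*{colim}_r\,\mathrm K\Big(\prod_iM_{r_i}(A_i)\Big).\tag{2}$$

Take $I=Q\times\mathbb Z_{>0}$ and consider the ring maps
$$\prod_{(q,k)}M_{r_{q,k}}(A[t]/t^k)\longrightarrow\prod_{(q,k)}M_{r_{q,k}}(B[t]/t^k).$$
As a map of spectra, each is a product of copies of $f$. If $n\ge2$, it therefore satisfies the hypothesis of (K3). If $n=1$, it is a $T(1)$-equivalence and inherits the condition on $\pi_0$ with the same $N$, so Lemma 2.1 applies.

By (2), the map $\prod_{q,k}\mathrm K(A[t]/t^k)\to\prod_{q,k}\mathrm K(B[t]/t^k)$ is a $T(n)$-equivalence. Write $\lim_k$ as the fibre of a self-map of $\prod_k$ and apply (K1). ∎

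*Proof of Theorem B.* Assume (2). The fibre of $A\to\pi_0A$ is a $B$-module, so Theorem A gives (1).

Assume (1). Taking Frobenius fixed points gives the same statement for TC, and then (K4) gives it for K-theory. In particular, the fibre $X_j$ of
$$\mathrm K(B\oplus\Sigma^j(B\otimes B))\to \mathrm K(B)$$
is $T(n)$-acyclic for $j\ge1$. Stable K-theory is THH [DGM, Chapter 5], so
$$\operatorname*{colim}_j\Omega^{j+1}X_j\simeq\mathrm{THH}(B;B\otimes B)\simeq B.$$
Thus $B$ is $T(n)$-acyclic.

Now let $n\ge2$, and suppose that $B$ is not $T(n-1)$-acyclic. Let $k$ be an $E_1$-form of $K(n-1)$. Then $B\otimes k\ne0$ by [LMMT, Lemma 2.3].

Let $\mathcal C$ be the thick subcategory of right $k$-modules generated by $M=\bigoplus_{\mathbb N}B\otimes k$. It contains $\mathrm{Perf}(k)$, since $M$ is a nonzero sum of shifts of $k$. It is stable under $X\mapsto\bigoplus_{\mathbb N}X$, so $\mathrm K(\mathcal C)=0$.

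Let $B'$ be the endomorphism ring of $M$ in $\mathcal C/\mathrm{Perf}(k)$. It receives a map from $B$, and localization gives $\mathrm K(B')\simeq\Sigma \mathrm K(k)$. By (K3) and our assumption,
$$\Sigma L_{T(n)}\mathrm K(k)\simeq L_{T(n)}\mathrm K(\tau_{\ge0}B')\simeq L_{T(n)}\mathrm K(\pi_0B')=0.$$
This contradicts the redshift theorem $L_{T(n)}\mathrm K(K(n-1))\neq0$ of [AHW, Theorem A]. ∎

## 3. F-smooth rings

### 3.1. Preliminaries

We recall the following from [M].

**(M1)** The map $E\to E^\sharp$ is an equivalence on perfectoid rings [M, §7.4]. For a $p$-torsion-free perfectoid ring, the maps $\mathrm{TR}/p\to E/p$ and $\mathrm{THH}/p\to\mathrm{THH}^{tC_p}/p$ have fibres concentrated in negative degrees [M, Proposition 5.10].

**(M2)** $E$ is an $h$-sheaf on qcqs schemes and sends finitely presented abstract blow-up squares to pullbacks. It inverts quotients by nilpotent ideals. It also inverts *isogenies*, that is, ring maps whose kernel and cokernel are killed by a power of $p$ [M, §2].

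**(M3)** $E^\sharp$ is the limit of its $\mathrm{arc}_p$-Postnikov tower [M, Proposition A.10].

Completion takes $h$-covers to $\mathrm{arc}_p$-covers and preserves Čech nerves. So (M3) shows that $E^\sharp$ is a hypercomplete $h$-sheaf.

Moreover, $E^\sharp$ inverts any map that is bijective on $\mathcal O_C$-points for all complete algebraically closed fields $C$ of mixed characteristic. Indeed, such a map and its diagonal are both covers. Therefore
$$D:=\operatorname{fib}(E\to E^\sharp)$$
has all the properties in (M2). It vanishes on rings in which $p$ is nilpotent or invertible.

We now prove Theorem C(2). The main point is that passing to the perfection changes mod $p$ prismatic cohomology only by $v_1$-torsion of bounded exponent. This is an absolute version of the isogeny property of Frobenius in [BS]. Throughout this section THH and its variants are $p$-completed.

### 3.2. Quasiregular semiperfectoid rings

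Put $\mathcal O=\mathcal O_{\mathbb C_p}$. Let $S$ be a $p$-torsion-free quasiregular semiperfectoid ring admitting a map from $\mathcal O$. By [BMS, §§6–7], its THH, $\mathrm{TC}^-$ and TP have even, $p$-torsion-free homotopy. Define graded rings by
$$T_i=\pi_{2i}\mathrm{THH}(S)/p,\qquad C_i=\pi_{2i}\mathrm{TC}^-(S)/p,\qquad P_i=\pi_{2i}\mathrm{TP}(S)/p.$$

The map $ku\to \mathrm K(\mathcal O)^\wedge_p\to\mathrm{TC}^-(S)$ of [M, Example 5.5] gives a complex orientation $t\in C_{-1}$ with multiplicative formal group law. The ring $C$ is $t$-torsion-free and degreewise $t$-complete. We have $T=C/t$, $P=C[1/t]$ and $C_0=P_0$. Frobenius is a graded ring map $\varphi:C\to P$.

By [BMS, Proposition 6.2] there is $u\in C_1$ such that $\varphi(u)$ is a unit and $ut=\xi$, where $\xi$ generates $\ker(\mathcal O^\flat\to\mathcal O/p)$. The spectrum $\mathrm{THH}(S)/u=\mathrm{HH}(S/\mathcal O)$ has even, $p$-torsion-free homotopy. Hence $u$ is a nonzerodivisor in $T$, and so also in $C$ and $P$.

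Let $v_1\in C_{p-1}$ be the Hasse invariant of the formal group. It is natural in $S$ and fixed by $\varphi$. With $e_r=(p^r-1)/(p-1)$ we have $[p^r](t)\equiv v_1^{e_r}t^{p^r}$ modulo $p$. The Gysin sequence gives $\mathrm{THH}(S)^{tC_{p^r}}=\mathrm{TP}(S)/[p^r](t)$. Comparing this with $\pi_0\mathrm{THH}(\mathcal O)^{tC_p}/p=\mathcal O^\flat/\xi^p$, we get
$$v_1=t\tilde\theta,\qquad \tilde\theta\in C_p\text{ a unit multiple of }u^p.$$
These are the classes considered in [BM, §2].

It follows that $v_1$ is a nonzerodivisor in $P$. Also, $P$ is degreewise $v_1$-complete, because $C_0$ is complete for a filtration whose quotients are killed by powers of $\xi$. Hence $\mathrm{THH}(S)^{tC_{p^r}}/p$ is even, and
$$\pi_{2*}\big(\mathrm{THH}(S)^{tC_{p^r}}/p\big)=P/v_1^{e_r}.\tag{3}$$

The element $\varphi(\tilde\theta)$ is a unit, and $\varphi(t)=v_1/\varphi(\tilde\theta)$. So $\varphi$ extends uniquely to a ring map $P\to P[1/v_1]$. It also induces $\bar\varphi:T\to P/v_1$, which is the cyclotomic Frobenius on homotopy groups.

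The Nygaard filtration is $N^jP_i=t^{j-i}C_j$ for $j\ge0$. It is complete, and $N^jP_i/N^{j+1}P_i=T_j$. The filtration, this identification, and the image $\theta\in T_p$ of $\tilde\theta$ do not depend on the orientation. They are therefore natural in $S$.

Define a natural multiplicative map
$$\Phi:P_i\to P_{pi},\qquad\Phi(x)=v_1^i\varphi(x).$$
It lands in $P$ because $\Phi(t)=\varphi(\tilde\theta)^{-1}$. It satisfies $\Phi(v_1)=v_1^p$. Put
$$P_i^{\mathrm{perf}}=\operatorname{colim}(P_i\xrightarrow{\Phi}P_{pi}\xrightarrow{\Phi}P_{p^2i}\to\cdots).$$
Then $P^{\mathrm{perf}}=P_0^{\mathrm{perf}}[t^{\pm1}]$ is a $v_1$-torsion-free graded $P$-algebra, and $v_1$ acts on stage $n$ of the colimit as $v_1^{p^n}$.

By [BS, Theorem 13.1], $P_0$ is the Nygaard completion of the prism $\Delta_S$, reduced modulo $p$, and $\Phi|_{P_0}$ is its Frobenius. Frobenius on the Nygaard completion factors through $\Delta_S$, so the two have the same perfection. The completed perfection of $\Delta_S$ is the prism of the perfectoidization $S_{\mathrm{perfd}}$ [BS, Corollary 7.3]. Consequently $S_{\mathrm{perfd}}$ is $p$-torsion-free, and there are natural isomorphisms
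$$P^{\mathrm{perf}}(S)/v_1^e\cong P(S_{\mathrm{perfd}})/v_1^e\qquad(e\ge1).\tag{4}$$

### 3.3. Comparison with the perfection

Let $R$ be as in Theorem C(2). We may assume it is $p$-complete. By definition [BM], F-smoothness means that:

* $R$ is quasisyntomic;
* the Nygaard filtration on each $\Delta_R\{j\}$ is complete;
* the fibre of Frobenius $\mathcal N^j\Delta_R\to\overline\Delta_R\{j\}$ has $p$-complete Tor-amplitude in cohomological degrees $\ge j+2$.

Here $\mathcal N^j$ denotes the Nygaard graded piece.

Choose a quasisyntomic cover $R\to S^0$ with $S^0$ as in §3.2, and let $S^\bullet$ be its completed Čech nerve. Its terms are again as in §3.2. From now on $T$, $P$ and $P^{\mathrm{perf}}$ denote the graded cochain complexes obtained by evaluating on $S^\bullet$. Since $R/p$ is F-finite, $\Omega^1_{R/p}$ is generated by finitely many elements, say $g$.

**Lemma 3.1.** *The complex $P/v_1$ has cohomology only in degrees $[0,g+1]$. The map $\bar\varphi:T_j\to(P/v_1)_j$ is a quasi-isomorphism for $j>g$.*

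*Proof.* By descent and Nygaard completeness, $\bar\varphi$ is the map $\mathcal N^j\Delta_R/p\to\overline\Delta_R\{j\}/p$.

Put $\mathbb L=\mathbb L_{(R/p)/\mathbb F_p}$. There is a cofibre sequence $(R/p)^g\to\mathbb L\to M[1]$ with $M$ connective. So $(\wedge^k\mathbb L)[-k]$ has a finite filtration with graded pieces $\wedge^a(R/p)^g\otimes\Gamma^{k-a}M[-a]$, and it lies in degrees $\le g$.

By [BL, Remark 5.5.8], $\mathcal N^j\Delta_R/p$ is the fibre of a map between two finite extensions of such complexes. It therefore lies in degrees $\le g+1$. The same holds for $\overline\Delta_R\{*\}/p$, which is obtained by inverting $\theta$ [BM, Proposition 2.6].

The fibre of $\bar\varphi$ thus lies in degrees $\le g+2$. By F-smoothness it lies in degrees $\ge j+2$, so it vanishes for $j>g$. ∎

**Lemma 3.2.** *Put $c=g+1$. The kernel and cokernel of $H^*(P)\to H^*(P^{\mathrm{perf}})$ are killed by $v_1^c$.*

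*Proof.* Put $m=(p-1)c$. For $i\in\mathbb Z$ consider
$$\Phi':N^mP_{i+m}\to P_{pi+m},\qquad\Phi'(x)=v_1^i\varphi(x).$$
For $k\ge0$ and $x\in C_{m+k}$ we have, termwise,
$$\Phi'(t^{k-i}x)=v_1^k\,\varphi(\tilde\theta)^{i-k}\varphi(x).$$
So $\Phi'$ is well defined and carries $N^{m+k}$ into $v_1^kP$. On the $k$th graded piece it is $\bar\varphi|_{T_{m+k}}$ followed by multiplication by the natural unit $\bar\varphi(\theta)^{i-k}$. Both filtrations are complete and $m>g$. Hence $\Phi'$ is a quasi-isomorphism by Lemma 3.1.

Define $\Psi:H^*(P_{pi+m})\to H^*(P_{i+m})$ as $(\Phi')^{-1}$ followed by the inclusion. We have $v_1^cP_i\subset N^{pc}P_{i+m}\subset N^mP_{i+m}$, so the definitions give
$$\Psi(v_1^c\Phi x)=v_1^cx,\qquad\Phi\Psi z=v_1^mz.$$
Iterate these, using $\Phi(v_1z)=v_1^p\Phi(z)$. For $x\in H^*(P_i)$ and $y\in H^*(P_{p^ni})$ we obtain
$$\Psi^n(v_1^c\Phi^nx)=v_1^cx,\qquad\Phi^n\Psi^n(v_1^cy)=v_1^{m(1+p+\dots+p^{n-1})+c}\,y=v_1^{cp^n}y.$$
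The first identity bounds the kernel. The second bounds the cokernel, since $v_1^c$ acts on stage $n$ as $v_1^{cp^n}$. ∎

*Proof of Theorem C(2).* Let $Q_e$ be the cone of $P/v_1^e\to P^{\mathrm{perf}}/v_1^e$. By Lemma 3.2, $v_1^{2c}$ kills the cohomology of the cone of $P\to P^{\mathrm{perf}}$. Hence $v_1^{4c}$ kills $H^*(Q_e)$.

By Lemma 3.1, $P/v_1^e$ lies in degrees $[0,g+1]$. So does $P^{\mathrm{perf}}/v_1^e$, which in each weight is a filtered colimit of weight pieces of the complexes $P/v_1^{ep^n}$. Thus $Q_e$ lies in degrees $[-1,g+1]$. Both bounds are independent of $e$.

Put
$$Y_r=\operatorname{cofib}\Big(\mathrm{THH}(R)^{tC_{p^r}}/p\to\operatorname{Tot}\mathrm{THH}(S^\bullet_{\mathrm{perfd}})^{tC_{p^r}}/p\Big).$$
The source is the totalization of the values on $S^\bullet$, by flat descent [BMS, §3]. Filter both totalizations by applying $\tau_{\ge2i}$ termwise. By (3) and (4), this gives a complete exhaustive filtration on $Y_r$ with graded pieces $(Q_{e_r})_i[2i]$. So $\pi_*Y_r$ has a filtration of length $g+3$, indexed by $s\in[-1,g+1]$, whose graded pieces are subquotients of $H^s(Q_{e_r})$.

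Let $v$ be the Adams self-map of $\mathbb S/p$. It preserves this filtration, and acts on the graded pieces as $v_1$ for odd $p$ and as $v_1^4$ for $p=2$. Hence $v^N$ kills $\pi_*Y_r$ for every $r$, where $N=4c(g+3)$.

The same termwise filtration and Lemma 3.1 show that $\mathrm{THH}(R)/p\to\mathrm{THH}(R)^{tC_p}/p$ has $2g$-truncated fibre. The natural map $\mathrm{TR}^r\to\mathrm{THH}^{tC_{p^r}}$ is a composite of base changes of homotopy fixed points of Frobenius [NS, Corollary II.4.9]. Modulo $p$ it therefore has $2g$-truncated fibre for $R$. By (M1) the same is true for each term of $S^\bullet_{\mathrm{perfd}}$.

Consequently the cofibre of $\mathrm{TR}^r(R)/p\to\operatorname{Tot}\mathrm{TR}^r(S^\bullet_{\mathrm{perfd}})/p$ agrees with $Y_r$ above a degree independent of $r$. By the Milnor sequence, $v^{2N}$ kills the high homotopy groups of the limit of these cofibres. Thus
$$\mathrm{TR}(R)/p\to\operatorname{Tot}\mathrm{TR}(S^\bullet_{\mathrm{perfd}})/p$$
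is a $K(1)$-equivalence. By (M1), the $K(1)$-localization of the target is $\operatorname{Tot}E(S^\bullet_{\mathrm{perfd}})/p$. Finally, §3.1 gives
$$\operatorname{Tot}E(S^\bullet_{\mathrm{perfd}})\simeq\operatorname{Tot}E^\sharp(S^\bullet_{\mathrm{perfd}})\simeq\operatorname{Tot}E^\sharp(S^\bullet)\simeq E^\sharp(R).$$
So $D(R)/p=0$. Since $D(R)$ is $p$-complete, it vanishes. ∎

## 4. Noetherian rings

Regular rings are F-smooth [BM, §4], and Gabber's theorem provides $h$-covers by regular schemes. The Čech nerve of such a cover is singular, so $h$-descent alone does not give Theorem C(1). We first prove hyperdescent.

Let $R$ be $p$-complete and noetherian with $R/p$ F-finite. Such a ring is excellent and of finite dimension. Indeed, $R/p$ has these properties by Kunz [Ku], so $R$ is finite-dimensional, and it is quasi-excellent by Gabber's lifting theorem [KS].

For universal catenarity, write $R/p$ as a quotient of a regular F-finite ring [Ga, Remark 13.6]. The cotangent complex of that ring is a projective module. So it lifts to a $p$-complete $\mathbb Z_p$-flat ring, which is regular and surjects onto $R$.

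In this section schemes are separated and of finite type over $R$. Presheaves are defined on affine schemes, and sheaves are extended by Zariski descent. For $x\in X$ with image $s\in\operatorname{Spec}R$, put
$$\delta(x)=\dim\mathcal O_{X,x}+\operatorname{trdeg}(\kappa(x)/\kappa(s)),\qquad\delta(X)=\sup_x\delta(x).$$
Then $\dim X\le\delta(X)<\infty$. The number $\delta$ does not increase on passing to an étale $X$-scheme or a closed subscheme. By the dimension inequality, it does not increase under birational maps of integral schemes either.

**Lemma 4.1.** *Let $H$ be a presheaf of spectra that is $m$-connective on affine schemes with $\delta\le n$. Then $L_{\mathrm{cdh}}H(X)$ is $(m-n)$-connective whenever $\delta(X)\le n$.*

*Proof.* The cdh topos of $X$ is hypercomplete and has homotopy dimension at most $\dim X$ [EHIK, §2.4]. By the descent spectral sequence it suffices to prove the following claim. If an abelian presheaf vanishes on affines with $\delta\le n$, then its sheafification has $H^s_{\mathrm{cdh}}(X)=0$ for all $s$ whenever $\delta(X)\le n$.

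Induct on $\dim X$, and then on $s$. We may assume that $X$ is reduced. A class $\alpha\in H^s(X)$ vanishes on some cdh cover if $s>0$, and lifts to the presheaf on some cover if $s=0$. By the standard refinement of cdh covers [SV, §5], there is a composite $U\to X'\to X$ factoring through this cover such that:

* $X'\to X$ is proper, and $X'$ is a disjoint union of integral schemes birational to the components of $X$;
* $U\to X'$ is a Nisnevich cover, and $U$ is affine.

Since $\delta(U)\le n$, we have $\alpha|_U=0$ in either case. The abstract blow-up sequence and induction on dimension give $H^s(X)\cong H^s(X')$. Induction on $s$, applied to the Čech nerve of $U\to X'$, shows that $H^s(X')\to H^s(U)$ is injective. So $\alpha=0$. ∎

**Lemma 4.2.** *Let $H$ be a uniformly bounded above presheaf of spectra. Suppose that it preserves finite products of rings and satisfies Čech descent for finite surjections of affine schemes. Then $L_{\mathrm{cdh}}H\simeq L_hH$.*

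*Proof.* The fibre $N$ of $H\to L_hH$ satisfies the same hypotheses. Extend it to all $R$-algebras by filtered colimits. Uniformly bounded above totalizations commute with filtered colimits, so $N$ satisfies descent for finite, finitely presented surjections.

By [GK], $N$ vanishes on valuation rings with algebraically closed fraction field, and it suffices to prove $N(V)=0$ for each henselian valuation ring $V$.

Suppose that $N(V)\ne0$. Choose $q$ maximal such that some integral $V$-algebra $B$ has a nonzero class $\alpha\in\pi_qN(B)$. By maximality and descent, $\alpha$ stays nonzero on every finite, finitely presented cover of $B$.

For $\mathfrak q\in\operatorname{Spec}B$, the absolute integral closure of $B/\mathfrak q$ is a valuation ring, because $V$ is henselian. So $\alpha$ vanishes there. It then vanishes on a finite, finitely presented $B$-algebra whose image in $\operatorname{Spec}B$ contains $\mathfrak q$. These images are constructible, so finitely many of them cover $\operatorname{Spec}B$. The product of the corresponding algebras is a cover on which $\alpha$ vanishes, a contradiction. ∎

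*Proof of Theorem D.* For a finite type $R$-algebra $A$ put
$$\Lambda(A)=\hat A[[t]],\qquad Y(A)=\operatorname{Spec}\Lambda(A)[1/p],\qquad G(A)=L_{K(1)}\mathrm K(Y(A))/p.$$
We argue as in the proof of [M, Theorem 4.8]. Inverting $p$ does not change $L_{K(1)}\mathrm K$ of a ring [BCM]. Moreover,
$$\mathrm K(\Lambda(A))/p\simeq\lim_k\mathrm K(\hat A[t]/t^k)/p$$
by [CMM, Theorem F], since $\Lambda(A)$ is noetherian and F-finite modulo $p$. By (K1), $\Sigma E/p$ is a natural retract of $G$. It is a cdh sheaf, so it is also a retract of $L_{\mathrm{cdh}}G$. Since $E$ is $p$-complete, it suffices to prove that $L_{\mathrm{cdh}}G$ is a hypercomplete $h$-sheaf.

We first bound cohomological dimensions. Let $\rho$ bound $\log_p[\kappa:\kappa^p]$ over the residue fields $\kappa$ of $R/p$, and put $d=\delta(\operatorname{Spec}A)+\rho+1$. The ring $\Lambda=\Lambda(A)$ is excellent and $(p,t)$-complete. Every prime $\mathfrak p\supset(p,t)$ satisfies
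$$\dim\Lambda_{\mathfrak p}+\log_p[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]\le d.$$
In particular $\dim\Lambda\le d$.

The normalization of any quotient $\Lambda/\mathfrak q$ is finite over $\Lambda$ and inherits these properties. For an excellent normal domain with these properties, the Gabber–Orgogozo bound [M, Proposition 4.5] says that residue fields of characteristic $0$ have $\mathrm{cd}_p\le d+1$. This therefore holds for all residue fields of $Y(A)$, and $\mathrm{cd}_pY(A)\le2d+1$ by [CM, Corollary 3.29].

Thomason's theorem, in the form of [CM, Theorem 7.14], now applies to $Y(A)$. It says that $L_{K(1)}\mathrm K/p$ is a Postnikov complete étale sheaf there, with $\pi_{2j}=\mu_p^{\otimes j}$ and no odd homotopy sheaves. Put
$$G_i(A)=R\Gamma_{\text{ét}}\big(Y(A),\tau_{<2i}(L_{K(1)}\mathrm K/p)\big).$$
The fibre of $G(A)\to G_i(A)$ is $(2i-2d-1)$-connective. As $d$ depends only on $\delta(\operatorname{Spec}A)$, Lemma 4.1 gives
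$$L_{\mathrm{cdh}}G\simeq\lim_iL_{\mathrm{cdh}}G_i.$$

For a finite map $A\to A'$ we have $\Lambda(A')=A'\otimes_A\Lambda(A)$. So $Y$ preserves finite surjections and their Čech nerves. Torsion étale cohomology satisfies descent for finite surjections. Hence so does the fibre of $G_i\to G_j$ for $j<i$. Since $G_j$ is $2j$-truncated, letting $j\to-\infty$ gives descent for $G_i$.

By Lemma 4.2, each $L_{\mathrm{cdh}}G_i$ is a bounded above $h$-sheaf, and so is hypercomplete. Their limit is hypercomplete as well. ∎

*Proof of Theorem C(1).* We may assume that $R$ is $p$-complete. By Theorem D and §3.1, $D$ is a hypercomplete $h$-sheaf on finite type $R$-schemes.

It vanishes on every regular domain of finite type over $R$. Indeed, either $p=0$ in that domain, or Theorem C(2) applies. By Gabber's weak local uniformization theorem [ILO, Exposé VII, Théorème 1.1], every quasi-excellent noetherian scheme has an $h$-cover by regular schemes. So all homotopy sheaves of $D$ vanish, and $D=0$. ∎

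## 5. Algebras over a perfectoid field

We prove Theorem C(3) by de Jong's method of fibring in curves.

Flat $\mathcal O_L$-algebras of finite type are finitely presented [RG, I.3.4.7]. In particular, the torsion ideal of a finite type algebra is finitely generated, so the algebra is isogenous to a finitely presented one.

Call a finitely presented $\mathcal O_L$-scheme $X$ *good* if $D(Y)=0$ for every smooth qcqs $X$-scheme $Y$. Goodness passes to smooth $X$-schemes and can be checked on an étale cover. We show that every $X$ is good, by induction on $l=\dim X_L$. If $X_L$ is empty, then $p$ is nilpotent on $X$, so $X$ is good. In general, (M2) and induction reduce us to the case that $X$ is affine, integral and flat.

Suppose $l=0$. Then $\mathcal O(X)$ has fraction field $L'$ finite over $L$. Either $\mathcal O(X)=L'$, so that $p$ is invertible, or $\mathcal O(X)\subset\mathcal O_{L'}$ is an isogeny. In the second case every smooth $\mathcal O(X)$-algebra is isogenous to a smooth algebra over the perfectoid ring $\mathcal O_{L'}$. Such algebras are F-smooth [BM, §4], so Theorem C(2) applies.

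Now let $l\ge1$.

*Step 1: a semistable curve over a base $B$ with $\dim B_L<l$ is good.*

By the étale local structure of nodes, it suffices to treat the curve $xy=a$ over an affine base $B$. This curve is open in
$$\tilde X=\{xy_1=ay_0\}\subset\mathbb A^1_B\times\mathbb P^1.$$
The projection $\pi:\tilde X\to\mathbb A^1_B$ is an isomorphism away from $W=V(x,a)$, and $\pi^{-1}(W)=\mathbb P^1_W$. The schemes $\mathbb A^1_B$, $W$ and $\mathbb P^1_W$ are good by induction.

Let $\mathcal D$ be the restriction of $D$ to the small étale site of $\tilde X$. The blow-up square gives $\pi_*\mathcal D=0$. Outside the closed subscheme $W'=\{x=y_1=0\}$, the scheme $\tilde X$ is smooth over $B$, so $\mathcal D$ vanishes there. Thus $\mathcal D$ is pushed forward from $W'$. Since $\pi$ maps $W'$ isomorphically onto $W$, and pushforward along a closed immersion is conservative, $\mathcal D=0$.

The same argument works after taking the product with any $\mathbb A^m$. Every smooth $\tilde X$-scheme is locally étale over such a product. So $\tilde X$ is good.

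*Step 2: the general case.*

Choose a dominant map $X\to\mathbb A^{l-1}_{\mathcal O_L}$. After a finite birational modification of $X$, its generic fibre is a normal curve in characteristic $0$, hence smooth. Flatten the family by modifying the base [RG, I.5.2.2].

Temkin's theorem [Te, Theorem 1.5] says that a flat, finitely presented relative curve with smooth generic fibre over an integral qcqs base has a semistable modification after an alteration of the base. We may enlarge the alteration so that it is generically Galois.

This produces a proper surjection $X'\to X$ such that $X'$ is good by Step 1, and every component of $X'$ dominates $X$. Moreover, $X'\to X$ is a torsor under a finite group over some dense open $U=X\setminus Z$, where $Z=V(f)$.

Fix a smooth qcqs $X$-scheme $Y$. For proper, finitely presented $T\to X$ put
$$D_Y(T)=\operatorname{fib}\big(D(T\times_XY)\to D(T_Z\times_XY)\big).$$
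By (M2), $D_Y$ inverts maps that are isomorphisms over $U$. Taking closures of graphs shows that $D_Y(T)$ depends only on $T_U$ when $T_U$ is $\mathcal O_L$-flat.

We have $D_Y(X')=0$, since $X'$ is good and $X'_Z$ is good by induction. Over $U$, every term of the Čech nerve of $X'\to X$ is a disjoint union of copies of $X'_U$. So $D_Y$ vanishes on this nerve, and $D_Y(X)=0$ by $h$-descent. Since $Z$ is good, $D(Y)=0$. This completes the proof of Theorem C. ∎

## 6. Counterexamples

Fix $n\ge1$, a type $n$ complex $U$ with $v_n$-self map $v$, and $\iota\in\pi_*U$ with $v^k\iota\ne0$ for all $k$. For a connective $E_\infty$-ring $A$ we have $\pi_0\mathrm{TR}^r(A)=W_r(\pi_0A)$ by [HM, Theorem F].

**Lemma 6.1.** *Let $f:A\to B$ be a map of connective $E_\infty$-rings with a section, and put $J=\ker\pi_0f$. Suppose that $\mathrm{TR}(f)$ is a $T(n)$-equivalence. Then there are $k$ and $m$ such that*
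$$V^m[y]\otimes v^k\iota=0\quad\text{in }\pi_*(\mathrm{TR}^r(A)\otimes U)$$
*for all $y\in J$ and all $r$.*

*Proof.* Let $M_k\subset W(J)$ consist of those $w$ for which $w\otimes v^k\iota$ vanishes at every level $r$. This is a closed subgroup for the $V$-adic topology.

By the Milnor sequence and the section, every $w\in W(J)$ lifts to $\pi_0$ of the fibre of $\mathrm{TR}(f)$. That fibre is $T(n)$-acyclic, so $W(J)=\bigcup_kM_k$. By Baire's theorem some $M_k$ is open, and hence contains some $V^mW(J)$. ∎

**Lemma 6.2.** *Let $A\to\{A_N\}$ be a map from a connective ring to a tower of connective rings. Suppose that it is a pro-isomorphism on each spectrum homology group $H_q(-;\mathbb F_p)$. Then it is a pro-isomorphism on each $\pi_q(\mathrm{TR}^r(-)\otimes U)$.*

*Proof.* For connective spectra, the homological condition is preserved by tensor products, geometric realizations, homotopy orbits and extensions. So it holds for THH, and then for $\mathrm{TR}^r$, which is a finite extension of homotopy orbit spectra of THH. Since $U$ is killed by a power of $p$, the Hurewicz theorem for pro-spectra gives the claim. ∎

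*Proof of Theorem E(1).* Let $A_N=\operatorname{Tot}_N(\mathbb F_p^{\otimes\bullet+1})$ be the Adams tower of the sphere. It is a tower of $E_\infty$-rings. The fibre of $\mathbb S\to A_N$ is $I^{\otimes(N+1)}$, where $I=\operatorname{fib}(\mathbb S\to\mathbb F_p)$. So $A_N$ is connective. The transition maps of these fibres vanish in mod $p$ homology, so Lemma 6.2 applies to $\mathbb S\to\{A_N\}$.

Put
$$A=\operatorname*{colim}_N\ \mathbb S\times A_1\times\dots\times A_N,$$
where the transition maps use $\mathbb S\to\mathbb S\times A_{N+1}$. The projection $A\to\mathbb S$ has fibre $\bigoplus_NA_N$. This is $T(m)$-acyclic for all $m\ge0$, because each $A_N$ is a finite extension of $\mathbb F_p$-modules.

Suppose that $\mathrm{TR}(A)\to\mathrm{TR}(\mathbb S)$ is a $T(n)$-equivalence. Apply Lemma 6.1 with $y$ the idempotent of the factor $A_N$, and project to $A_N$. This gives $k$ and $m$ such that $V^m(1)\otimes v^k\iota$ vanishes in $\mathrm{TR}^{m+1}(A_N)\otimes U$ for all $N$. By Lemma 6.2 it vanishes in $\mathrm{TR}^{m+1}(\mathbb S)\otimes U$.

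However, $V^m(1):\mathbb S\to\mathrm{TR}^{m+1}(\mathbb S)$ is split injective. It is the base point of the summand $\Sigma^\infty_+BC_{p^m}$ in the tom Dieck splitting. So $v^k\iota=0$, a contradiction. ∎

*Proof of Theorem E(2).* Put $S=\mathcal O_C[x^{1/p^\infty}]/(x)$. By §3.1,
$$E^\sharp(S)\simeq E^\sharp(\mathcal O_C)\simeq E(\mathcal O_C).$$
So we must show that $E(S)\to E(\mathcal O_C)$ is not an equivalence. Suppose that it is. Take $k,m$ from Lemma 6.1, with $U=\mathbb S/p$ and $\iota$ the bottom cell.

Fix compatible $p$-power roots of $p$ in $C$. By [M, Lemma 7.22],
$$\pi_*(\mathrm{TR}(\mathcal O_C)/p)=(W(\mathcal O_C)/p)[\beta],$$
and $v$ acts as a power of $\beta$. The element $V^m[p^{1/p}]$ is not divisible by $p$. Indeed, if it were $pw$, ghost components would give $w=V^mw'$, hence $[p^{1/p}]=pw'$, which is false. Thus $V^m[p^{1/p}]\otimes v^k\iota\ne0$.

Each $\mathrm{TR}^r(\mathcal O_C)/p$ is even [M, Proposition 7.21], so this class is nonzero at some finite level $r$. By Lemma 6.2 it remains nonzero in $\mathrm{TR}^r(\mathcal O_C/p^N)/p$ for some $N$, which we may take to be a power of $p$.

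The map $S\to\mathcal O_C/p^N$ given by $x^a\mapsto p^{Na}$ sends $y=x^{1/(pN)}$ to $p^{1/p}$. This contradicts the choice of $k$ and $m$. ∎

*Proof of Theorem E(3).* Let $R_0$ be the henselization of $\mathbb Z[\zeta_p][x_1,x_2,\dots]$ at the prime $(1-\zeta_p)$. It is a countable discrete valuation ring. Let $R$ be its completion, with fraction field $L$ and residue field $\kappa$. By [BCM],
$$L_{K(1)}\mathrm K(L)\simeq L_{K(1)}\mathrm{TC}(R)\simeq L_{K(1)}\mathrm K(R_0).$$
So this spectrum has countable homotopy groups modulo $p$.

Suppose that $E(R)\simeq E^\sharp(R)$. Taking Frobenius fixed points shows that Thomason's filtration on $L_{K(1)}\mathrm K(L)/p$ is complete [M, Remark 7.28]. Its spectral sequence is multiplicative, with $E_2$-term $H^*(L,\mathbb F_p)[\beta^{\pm1}]$.

By [BK, Theorem 5.12], $H^*(L,\mathbb F_p)\cong K^M_*(L)/p$. Thus the $E_2$-term is generated by $\beta^{\pm1}$ and classes from $\mathrm K_1(L)$, and the spectral sequence degenerates. Each $H^s(L,\mathbb F_p)$ is nonzero, since $\{x_1,\dots,x_s\}$ specializes to a symbol with nonzero $d\log$ in $\Omega^s_\kappa$.

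Hence $\pi_0(L_{K(1)}\mathrm K(L)/p)$ has a complete filtration with infinitely many nonzero quotients. It is therefore uncountable, a contradiction. ∎
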